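\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Short Proofs for Individual Sovereignty\\ and Geometric Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{mori} shows that an expected utility society which defers to each individual on lotteries affecting that individual alone must maximize a positively weighted sum of self-regarding utilities, and that three axioms single out geometric means as the weights. We give shorter, self-contained proofs of both theorems under their original hypotheses. The first comes from the fact that a symmetric convex subset of the plane either lies on a line or surrounds the origin. It requires no prior decomposition of society's utility. The second comes from one cyclic permutation of the individuals, which takes the place of a functional equation. The first proof also applies under feasibility constraints.
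\end{abstract}

\section{Introduction}

A person may wish that their neighbor took fewer risks, and still accept that the decision is the neighbor's to make. If society accepts this for each of its members, how much room is left for such wishes in social welfare? The main theorem of \citet{mori} answers that they can affect only the weights. Under an independence condition on individual preferences, a society that respects \emph{individual sovereignty} maximizes a positively weighted sum of the utilities that individuals derive from their own outcomes. A second theorem there determines the weights. In this paper, we simplify the proofs of both.

Theorem \ref{thm1} is the characterization of sovereignty. Mori's proof has four stages. It transfers the independence condition from each individual to society, splits society's utility once for each individual using a theorem of \citet{fishburn65}, merges these splittings into one additive form, and identifies each summand by the uniqueness theorem for expected utility. We find the weights first, by a convexity argument in the plane. The difference between society's utility and the resulting weighted sum does not depend on any one individual's outcome, so it is constant. Additivity never has to be established separately.

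Theorem \ref{thm2} is the characterization of geometric weights. Having shown that the axioms imply sovereignty, Mori defines rates of substitution through lotteries, constructs an aggregation function for each pair of individuals, derives and solves a functional equation linking these functions, and treats separately the profiles in which just two individuals care about their own outcomes. We keep the deduction of sovereignty and replace the rest with four comparisons between explicit profiles. We also prove the converse implication, whose proof Mori omits.

Finally, our proof of Theorem \ref{thm1} carries over to an arbitrary set of feasible outcomes, a setting for which Mori gives a separate and longer argument. Theorem \ref{thm3} records this. We do not revisit Mori's extension to subjective uncertainty.

\textbf{Related literature}. The model, the axioms, and Theorems \ref{thm1} and \ref{thm2} are due to \citet{mori}, whose proofs are the only earlier ones we know of. The model joins the liberalism of \citet{sen} to the expected utility framework of \citet{harsanyi}.

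Convexity is a familiar route to Harsanyi's theorem. Our Lemma \ref{line} is an elementary case of the affine aggregation principle of \citet{demeyer}, applied to a convex set of \emph{pairs} of lotteries, and we prove it directly. What it yields for sovereignty is essentially Mori's Proposition 3, which is proved there by decomposing society's utility, comparing ratios of utility differences, and reconciling constants across blocks of outcomes. Changing one coordinate at a time is a step in Mori's proofs as well, and is the usual argument that the potential of a game is unique up to a constant \citep{monderer}.

Geometric means have been characterized as aggregators of ratio judgments by \citet{aczel}, whose functional equation is the one in Mori's proof, and as aggregators of probabilities by \citet{genest}. Our argument is closer in spirit to \citet{milnor} and \citet{daspremont}, who obtain sums by combining permutations with an invariance axiom. It rests on the well-known fact that a positive vector whose entries multiply to one is the quotient of another vector by its cyclic shift. We borrow from Mori the device of assigning a nonconstant utility to a third individual.

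Section \ref{objective} sets up the model and states the sovereignty theorem. Section \ref{geometric} does the same for geometric weights. Section \ref{constrained} allows for feasibility constraints, and Section \ref{conclusion} offers closing remarks. The proofs, which invoke no outside theorem, are collected in Appendix \ref{proofs}.

\section{Objective Uncertainty} \label{objective}

The individuals are $I=\{1,\dots,n\}$. Individual $i$ has a set $X_i$ of at least two outcomes, possibly infinite, and $X=X_1\times\dots\times X_n$. A \emph{lottery} is a finitely supported probability distribution on $X$. We write $\Delta(X)$ for the set of lotteries and identify each outcome with the lottery that yields it for sure.

A \emph{utility index} is a bounded function $u:X\to\mathbb{R}$. It represents the preference that ranks lotteries $P$ by the expectation $u(P)$, and $\cR$ is the set of preferences so represented. A function of some of the coordinates is also regarded as a function on $X$. Individual $i$ has a preference ${\succsim_i}\in\cR$ with index $u_i$, and society has a preference ${\succsim_0}\in\cR$ with index $u_0$.

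Write $P_i$ for the marginal of $P$ on $X_i$, and $P_{-J}$ for its joint marginal on the coordinates outside $J$, abbreviated to $P_{-i}$ when $J=\{i\}$. For nonempty $J\subseteq I$, the comparisons that affect only $J$ form the set
\[
  \cS_J=\{(P,Q)\in\Delta(X)\times\Delta(X): P_{-J}=Q_{-J}\}.
\]
Two preferences $\succsim$ and $\succsim'$, or their indices, \emph{agree on} $\cS_J$ when $P\succsim Q\iff P\succsim' Q$ throughout $\cS_J$.

\begin{definition}
The preference $\succsim_i$ is \emph{mutually independent} if $P_i=Q_i$ and $P_{-i}=Q_{-i}$ together imply $P\sim_i Q$.
\end{definition}

As \citet{fishburn65} observed, this is the same as being able to write
\begin{equation} \label{split}
  u_i(x)=v_i(x_i)+h_i(x_{-i}).
\end{equation}
Indeed, fix $x^*\in X$. A mutually independent individual is indifferent between a fair coin toss over $x$ and $x^*$ and one over $(x_i,x^*_{-i})$ and $(x^*_i,x_{-i})$. Hence $u_i(x)=u_i(x_i,x^*_{-i})+[u_i(x^*_i,x_{-i})-u_i(x^*)]$, which has the form \eqref{split}. The converse follows by taking expectations. The function $v_i$, which $u_i$ determines up to an additive constant, is $i$'s \emph{self-regarding utility}.

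\begin{definition}
Society respects \emph{individual sovereignty} if $\succsim_0$ and $\succsim_i$ agree on $\cS_{\{i\}}$ for every $i\in I$.
\end{definition}

\begin{theorem}[Mori] \label{thm1}
Let every $\succsim_i$ be mutually independent. Then society respects individual sovereignty if and only if
\[
  u_0=c+\sum_{i\in I}a_iv_i \qquad\text{for some } a_1,\dots,a_n>0 \text{ and } c\in\mathbb{R}.
\]
\end{theorem}

The constant $c$ has no effect on preferences and is suppressed in Mori's statement. Any of the $v_i$ may be constant.

The idea of the proof is to plot society's utility gain against $i$'s for each comparison that affects only $i$. These points form a symmetric convex set, which sovereignty confines to a line. The slope of the line is the weight $a_i$.

\section{Geometric self-regarding utilitarianism} \label{geometric}

To determine the weights, Mori considers individuals who themselves maximize weighted sums of self-regarding utilities. Let $\cD$ consist of the profiles $(\succsim_1,\dots,\succsim_n)$ that have a representation
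\begin{equation} \label{profile}
  u_i=\sum_{j\in I}\alpha_{i,j}v_j \qquad (i\in I),
\end{equation}
where every $\alpha_{i,j}$ is positive and every $v_j:X_j\to\mathbb{R}$ is bounded, possibly constant. Both the $\alpha_{i,j}$ and the $v_j$ vary over $\cD$. Two profiles \emph{agree on} $\cS_J$ when each individual's two preferences do.

A \emph{social welfare function} is a map $\Phi:\cD\to\cR$. It is \emph{geometric self-regarding utilitarian} if it assigns to each profile \eqref{profile} the preference represented by
\begin{equation} \label{geo}
  \sum_{j\in I}g_jv_j, \qquad\text{where } g_j=\Big(\prod_{i\in I}\alpha_{i,j}\Big)^{1/n}.
\end{equation}
This preference does not depend on the representation chosen in \eqref{profile}, as we verify in Appendix \ref{pf2}. There are three axioms.

\begin{definition}
$\Phi$ is \emph{independent of outside concerns} if, for every nonempty $J\subseteq I$, it maps profiles that agree on $\cS_J$ to preferences that agree on $\cS_J$.
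\end{definition}

\begin{definition}
$\Phi$ is \emph{unanimous} if it maps each profile in $\cD$ whose $n$ preferences coincide to that common preference.
\end{definition}

\begin{definition}
$\Phi$ is \emph{anonymous} if its value is unchanged when the $n$ preferences in a profile are permuted among the individuals, the coordinates of $X$ being left in place.
\end{definition}

\begin{theorem}[Mori] \label{thm2}
Let $n\geq3$. A social welfare function is independent of outside concerns, unanimous, and anonymous exactly when it is geometric self-regarding utilitarian.
\end{theorem}

An example shows how the proof works. Suppose that three individuals weigh $j$ against $k$ in the ratios $2$, $4$, and $1/8$, whose geometric mean is one. The same ratios arise if the weights on $j$ are $(2,8,1)$, the weights on $k$ are $(1,2,8)$, and the weights on a third individual $\ell$ are $(1,1,1)$. Measured against $\ell$, individuals $j$ and $k$ now receive the same three weights, only from different people. The axioms then force society to weigh $j$ and $k$ equally. After a change of units, every list of ratios can be written in this way.

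\section{Constrained Outcomes} \label{constrained}

Now let preferences and utility indices be defined only over a nonempty feasible set $Y\subseteq X$, and define $\cS_J$ and sovereignty using lotteries on $Y$. Join two points of $Y$ when they differ in just one coordinate. The \emph{components} of $Y$ are the connected components of this graph. We take as given a decomposition \eqref{split} on $Y$, which Mori obtains from mutual independence by a result of \citet{fishburn67}.

\begin{theorem} \label{thm3}
Let every $u_i$ have the form \eqref{split} on $Y$. Then society respects individual sovereignty if and only if there are $a_1,\dots,a_n>0$ such that $u_0-\sum_{i\in I}a_iv_i$ is constant on each component of $Y$.
\end{theorem}

This is a reformulation of Mori's Proposition 3. When $Y$ has one component, it is Mori's Theorem 3.

\section{Conclusion} \label{conclusion}

Two expected utility preferences that agree on the comparisons affecting a group have proportional utility differences on those comparisons. For groups of one, this gives the sovereignty theorem, with or without feasibility constraints. For groups of two, it allows weight ratios to be carried from one profile to another, and a cyclic shift then forces the geometric mean. In particular, the characterization needs independence of outside concerns only for groups of at most two, and anonymity only for a single cyclic permutation.

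\appendix

\section{Proofs} \label{proofs}

\subsection{Proof of Theorem \ref{thm1}} \label{pf1}

\begin{lemma} \label{line}
If $u$ and $u'$ agree on $\cS_J$, then there is $\lambda>0$ such that $u'(P)-u'(Q)=\lambda\,(u(P)-u(Q))$ for all $(P,Q)\in\cS_J$.
\end{lemma}

\begin{proof}
Consider the planar set
\[
  K=\big\{\big(u(P)-u(Q),\;u'(P)-u'(Q)\big):(P,Q)\in\cS_J\big\}.
\]
Since $\cS_J$ is closed under mixing pairs and under swapping $P$ with $Q$, the set $K$ is convex and $K=-K$. By agreement, the coordinates of a point of $K$ are both positive, both negative, or both zero. If $p,q\in K$ were linearly independent, $K$ would contain the parallelogram with vertices $\pm p,\pm q$, and hence a point $(\varepsilon,-\varepsilon)$ with $\varepsilon>0$, which is impossible. So $K$ lies on a line through the origin, and by the sign condition we can take its slope $\lambda$ to be positive and finite.
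\end{proof}

\emph{Sufficiency of sovereignty.}

\begin{proof}
For each $i$, Lemma \ref{line} with $J=\{i\}$ gives $a_i>0$ such that, whenever $x_{-i}=y_{-i}$,
\[
  u_0(x)-u_0(y)=a_i\big(u_i(x)-u_i(y)\big)=a_i\big(v_i(x_i)-v_i(y_i)\big).
\]
Thus $u_0-\sum_j a_jv_j$ is unaffected by changing any single coordinate, and so is constant on $X$.
\end{proof}

\emph{Necessity of sovereignty.}

\begin{proof}
If $u_0=c+\sum_j a_jv_j$, then by \eqref{split}, $u_0-a_iu_i$ depends only on $x_{-i}$. Hence $u_0(P)-u_0(Q)=a_i(u_i(P)-u_i(Q))$ on $\cS_{\{i\}}$, and $a_i>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}} \label{pf2}

We first record what agreement means for a pair of individuals.

\begin{lemma} \label{ratio}
Let $j\neq k$, let $v_j:X_j\to\mathbb{R}$ and $v_k:X_k\to\mathbb{R}$ be nonconstant, and let $h,h'$ depend on neither $x_j$ nor $x_k$. For $a,b,a',b'>0$, the indices $av_j+bv_k+h$ and $a'v_j+b'v_k+h'$ agree on $\cS_{\{j,k\}}$ if and only if $a/b=a'/b'$.
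\end{lemma}

\begin{proof}
On $\cS_{\{j,k\}}$ the terms $h$ and $h'$ cancel from utility differences, so equal ratios give agreement. Conversely, Lemma \ref{line}, applied to changes in $x_j$ alone and in $x_k$ alone, gives $a'=\lambda a$ and $b'=\lambda b$.
\end{proof}

\emph{Sufficiency of the axioms.}

\begin{proof}
\emph{Step 1: society has positive weights.} This step is Mori's. On $\cS_{\{i\}}$, any profile \eqref{profile} agrees with the profile in which everyone has the index $\sum_jv_j$, since all these indices rank by $v_i$ there. By independence of outside concerns and unanimity, society also ranks by $v_i$ on $\cS_{\{i\}}$, so it respects sovereignty. Each $u_i$ has the form \eqref{split} with self-regarding utility $\alpha_{i,i}v_i$. By Theorem \ref{thm1}, society therefore has an index $\sum_jw_jv_j$ with all $w_j>0$.

\emph{Step 2: the weights are geometric.} Fix a profile \eqref{profile}. Replacing $v_j$ by $g_jv_j$ and $\alpha_{i,j}$ by $\alpha_{i,j}/g_j$, we may assume that $\prod_i\alpha_{i,j}=1$ for every $j$, so that \eqref{geo} is $\sum_jv_j$. Let $\sum_jw_jv_j$ be the social index from Step 1. Constant summands do not affect preferences, so it suffices to show that $w_j=w_k$ whenever $j\neq k$ and $v_j,v_k$ are nonconstant.

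Choose $\ell\notin\{j,k\}$ and any bounded nonconstant $z:X_\ell\to\mathbb{R}$. Put
\[
  t_0=1,\qquad t_i=t_{i-1}\,\frac{\alpha_{i,j}}{\alpha_{i,k}}\quad(i=1,\dots,n).
\]
Our normalization gives $t_n=t_0$. The following four profiles belong to $\cD$, with the zero function as the self-regarding utility of everyone outside $\{j,k,\ell\}$.
\[
\begin{array}{c|c|c}
  \text{profile} & \text{index of individual } i & \text{index of society}\\ \hline
  A  & t_i\,v_j+t_{i-1}\,v_k+z     & a\,v_j+b\,v_k+z\\
  B  & t_i\,v_j+t_i\,v_k+z         & c\,v_j+d\,v_k+z\\
  B' & t_{i-1}\,v_j+t_{i-1}\,v_k+z & c\,v_j+d\,v_k+z\\
  U  & v_j+v_k+z                   & v_j+v_k+z
\end{array}
\]
Here $a,b,c,d>0$ come from Step 1, with society's weight on $z$ scaled to one. The social index for $B'$ is that for $B$ by anonymity, since $t_n=t_0$ makes $B'$ a cyclic permutation of $B$. The social index for $U$ is given by unanimity. Now apply Lemma \ref{ratio} and independence of outside concerns:
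\begin{align*}
  A \text{ and } B  &\text{ agree on } \cS_{\{j,\ell\}}, &&\text{so } a=c;\\
  B \text{ and } U  &\text{ agree on } \cS_{\{j,k\}},    &&\text{so } c=d;\\
  B' \text{ and } A &\text{ agree on } \cS_{\{k,\ell\}}, &&\text{so } d=b.
\end{align*}
Finally, the original profile agrees with $A$ on $\cS_{\{j,k\}}$, because $\alpha_{i,j}/\alpha_{i,k}=t_i/t_{i-1}$. Hence $w_j/w_k=a/b=1$.
\end{proof}

\emph{Necessity of the axioms.}

\begin{proof}
Take representations $(\alpha,v)$ and $(\alpha',v')$ of two profiles that agree on $\cS_J$. Subtracting constants, we may assume that every $v_j$ and $v_j'$ vanishes at a fixed $x^*\in X$. Let $\lambda_i>0$ be the factor that Lemma \ref{line} gives for individual $i$. For $j\in J$, comparing $(x_j,x^*_{-j})$ with $x^*$ yields
\[
  \alpha'_{i,j}\,v'_j(x_j)=\lambda_i\,\alpha_{i,j}\,v_j(x_j)\qquad\text{for all } i\in I \text{ and } x_j\in X_j.
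\]
So $v'_j(x_j)$ and $v_j(x_j)$ have the same sign, and taking geometric means of absolute values over $i$ gives $g'_jv'_j=\lambda\,g_jv_j$, where $\lambda=(\prod_i\lambda_i)^{1/n}$. The terms with $j\notin J$ cancel from utility differences on $\cS_J$, so the two indices \eqref{geo} agree on $\cS_J$.

The case $J=I$ shows that \eqref{geo} defines a social welfare function, and the general case is independence of outside concerns. A profile of identical preferences can be represented with $\alpha_{i,j}=\alpha_{1,j}$ for all $i$ and $j$. Then $g_j=\alpha_{1,j}$, which gives unanimity. Permuting preferences only reorders the factors of each $g_j$, which gives anonymity.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\begin{proof}
The proof of Lemma \ref{line} is unchanged for lotteries on $Y$. So, as in Appendix \ref{pf1}, sovereignty gives $a_1,\dots,a_n>0$ such that $r=u_0-\sum_ja_jv_j$ takes the same value at any two points of $Y$ that differ in one coordinate. That is, $r$ is constant on components.

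Conversely, suppose that $r$ is constant on components, and fix $i$. Points of $Y$ with the same $x_{-i}$ lie in one component, so $r$ depends only on $x_{-i}$. The same then holds for $u_0-a_iu_i=r+\sum_{j\neq i}a_jv_j-a_ih_i$, and so $u_0$ and $u_i$ agree on $\cS_{\{i\}}$.
\end{proof}

\end{document}
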